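# Linear convergence and optimal adaptation time of CMA-ES on ellipsoidal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze CMA-ES, with a finite population, both evolution paths and its standard stepsize rule, on increasing transformations of convex-quadratic functions in dimension $d$. Under explicit scaling conditions on the learning rates, we prove almost sure linear convergence from every initial state, at a rate close to $c_\sigma/d_\sigma$ whatever the Hessian. For cumulation rates of order $1/d$ and a rank-one learning rate of order $1/d^2$, accuracy $\varepsilon$ is reached after $O(d^2\log(2\kappa)+d\log(1/\varepsilon))$ function evaluations, where $\kappa$ is the condition number. Within the first of these two terms, the covariance matrix learns the inverse Hessian up to a dimension-free mean condition number. For large $\kappa$, no comparison-based method does so with a smaller order of comparisons. We also deduce that the normalized Markov chain is positive Harris recurrent.

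## 1 Introduction

Variable metric methods learn the curvature of an objective function while minimizing it. The covariance matrix adaptation evolution strategy (CMA-ES) [12, 13] does so from comparisons of function values alone. Experiments on convex-quadratic functions show two phases. During the first, which takes about $d^2$ evaluations, the covariance matrix becomes roughly proportional to the inverse Hessian. During the second, the algorithm converges as on the sphere function and gains a constant factor every $O(d)$ evaluations. For small populations, the speed of the first phase is attributed to the rank-one update and its evolution path [11, 13].

The available theory is mostly qualitative. On scaling-invariant functions, linear convergence can be derived from the stability of a normalized Markov chain [2, 18]. Gissler, Wolf, Auger and Hansen [9] constructed this chain for CMA-ES and proved that it is an irreducible aperiodic T-chain. Gissler [7] then obtained its ergodicity on ellipsoidal functions under conditions on the hyperparameters, and deduced linear convergence and an asymptotic form of the learning of the inverse Hessian. This is the closest earlier work. To our knowledge, it gives neither the dependence of the rate on $d$ nor the length of the first phase.

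Other analyses simplify the algorithm or assume that the first phase succeeds. The results of [1] concern an elitist strategy whose covariance matrix has a bounded condition number. Those of [14] concern an infinite population, under a related assumption. For stepsize adaptation alone, [8] proves a positive rate with a small learning rate for the mean and a large damping, both depending on the Hessian. Hessian learning has also been proven for methods that measure curvature by finite differences [10, 16], which are not comparison-based.

We prove the two-phase behavior with the observed orders in $d$. The argument rests on the evolution paths. First, the stepsize rule keeps the gradient small compared with the curvature, when both are measured in the metric of the sampling distribution. Since an evolution path is nearly a telescoping sum of moves of the mean, it is then short in the directions of high curvature. Next, the rank-one update increases the determinant of the preconditioned Hessian according to the full length of the path, but increases its norm only according to this short component. The determinant cannot outgrow the norm, so after a transient the whole path is short. The stepsize then decreases at almost its maximal speed, and the mean has to follow. The idea of playing a norm against a determinant comes from the analysis of quasi-Newton methods [4].

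**Contributions.** On the one hand, we determine the convergence rate of CMA-ES up to an arbitrarily small relative error, and we bound the transient (Theorem 3.1). The update equations are unmodified, the learning rate of the mean is $1$, and no hyperparameter depends on the Hessian.

On the other hand, we prove a finite-time, dimension-free form of the learning of the inverse Hessian (Theorem 4.1) and a matching lower bound (Proposition 4.3). As a consequence, the chain of [9] has a stationary distribution in our regime (Corollary 4.2).

Our conditions do not include the complete default setting. Corollary 3.2 states how close they come.

**Organization.** Section 2 presents the algorithm and the assumptions. The main results are stated in Sections 3 and 4 and proven in Sections 5 and 6. Three auxiliary lemmas and the lower bound are proven in the appendices.

**Notations.** We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_j$ for the Euclidean, operator, Frobenius and $L^j$ norms. The eigenvalues of a positive definite matrix $A$ are $a_1(A)\ge\dots\ge a_d(A)$, and $\operatorname{cond}A=a_1/a_d$. Conditional expectation given the first $t$ iterations is $\mathbb E_t$. The letters $K$ (large) and $k$ (small) denote positive constants that may change from line to line. They depend only on the constant $K_0$ of Section 2.2 and on the orders of the finitely many moments that we use.

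## 2 Definition of CMA-ES and of a normalized process

### 2.1 Presentation of CMA-ES

We use the algorithm of [9] with Gaussian sampling, $c_m=1$, and the default stepsize change. Let $w_1\ge\dots\ge w_\lambda\ge0$ sum to one, and set $\mu_w=1/\sum w_i^2$. The state consists of a mean $m_t$, a stepsize $\sigma_t>0$, two paths $p^\sigma_t,p^c_t$, and a positive definite matrix $C_t$ with symmetric square root $B_t$.

Iteration $t+1$ draws a standard Gaussian $d\times\lambda$ matrix $\mathbf U_{t+1}$ with columns $U^1,\dots,U^\lambda$. These are sorted into $U^{1:\lambda},\dots,U^{\lambda:\lambda}$ by increasing values of $f(m_t+\sigma_tB_tU^i)$. Let
$$y_{t+1}=\sqrt{\mu_w}\sum_i w_iU^{i:\lambda},\qquad S_{t+1}=\sum_i w_iU^{i:\lambda}(U^{i:\lambda})^\top .$$
With $\gamma_\sigma=\sqrt{c_\sigma(2-c_\sigma)}$, $\gamma_c=\sqrt{c_c(2-c_c)}$ and $\chi_d=\mathbb E|U^1|$, the updates are
$$
\begin{aligned}
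m_{t+1}&=m_t+\sigma_tB_ty_{t+1}/\sqrt{\mu_w},\\
p^\sigma_{t+1}&=(1-c_\sigma)p^\sigma_t+\gamma_\sigma y_{t+1},\qquad p^c_{t+1}=(1-c_c)p^c_t+\gamma_cB_ty_{t+1},\\
\sigma_{t+1}&=\sigma_t\exp\Big(\frac{c_\sigma}{d_\sigma}\Big(\frac{|p^\sigma_{t+1}|}{\chi_d}-1\Big)\Big),\\
C_{t+1}&=(1-c_1-c_\mu)C_t+c_1p^c_{t+1}(p^c_{t+1})^\top+c_\mu B_tS_{t+1}B_t .
\end{aligned}
$$

### 2.2 Assumptions

Let $K_0\ge1$ be arbitrary and let $\theta>0$ be small.

**F1.** *The function $f$ is a strictly increasing transformation of $x\mapsto(x-x^*)^\top H(x-x^*)$, where $H$ is positive definite.*

**W1.** *We have $2\le\lambda\le K_0d^{1/4}$, $w_i=0$ for $i>\lambda/2$, and $w_i-w_{i+1}\le K_0/(i\lambda)$ for $i<\lambda$.*

**H1.** *The numbers $d_\sigma$ and $c_c/c_\sigma$ belong to $[1/K_0,K_0]$.*

**H2.** *We have $0<c_\sigma\le\theta\lambda/d$, $\ 0<c_1\le\theta c_\sigma^2/\lambda$ and $0\le c_\mu\le\theta c_1$.*

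Any fixed weights supported on the better half of a fixed population satisfy W1 in all dimensions. So do the default choices $\lambda=4+\lfloor3\log d\rfloor$ and $w_i\propto\log^+\frac{\lambda+1}{2i}$, with $K_0=9$.

### 2.3 Short evolution paths lead to linear convergence

By translation we take $x^*=0$ in the proofs. Set $\rho=c_\sigma/d_\sigma$, $\beta=c_1+c_\mu$, $B_{-1}=B_0$, and
$$A_t=B_tHB_t,\qquad z_t=\frac{\sqrt{\mu_w}}{\sigma_t}B_t^{-1}m_t,\qquad p_t=p^\sigma_t,\qquad q_t=B_{t-1}^{-1}p^c_t .$$
The samples of iteration $t+1$ are ranked by
$$\phi_t(u)=\tfrac12\big(u+z_t/\sqrt{\mu_w}\big)^\top A_t\big(u+z_t/\sqrt{\mu_w}\big).$$
For $t\ge1$, define $R_t=B_{t-1}^{-1}B_t$ and
$$D_t=\frac{c_1q_tq_t^\top+c_\mu S_t}{1-\beta},\qquad \delta_t=\operatorname{tr}D_t,\qquad \xi_t=2(\beta+\delta_t),\qquad u_t=\rho|p_t|/\chi_d .$$
Let $\Xi_t=\xi_1+\dots+\xi_t$ and $\Upsilon_t=u_1+\dots+u_t$. Then $\sigma_t=\sigma_0e^{\Upsilon_t-\rho t}$, and
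$$R_tR_t^\top=(1-\beta)(I+D_t),\qquad A_t=R_t^\top A_{t-1}R_t,\qquad z_t=e^{\rho-u_t}R_t^{-1}(z_{t-1}+y_t).\tag{2.1}$$

The following bound does not depend on the condition number of $C_t$.

**Lemma 2.1.** *If $\beta\le1/2$, then $\|R_t^{\pm1}-I\|\le\xi_t$. In particular, $e^{-2\xi_t}\le a_i(A_t)/a_i(A_{t-1})\le e^{2\xi_t}$ for all $i$.*

We compare the gradient with the curvature through
$$N_t=\frac{|A_tz_t|}{\|A_t\|_F},\qquad N_t^+=\frac{|A_{t-1}(z_{t-1}+y_t)|}{\|A_{t-1}\|_F}.$$
By (2.1) and Lemma 2.1,
$$N_t\le e^{\rho-u_t+3\xi_t}N_t^+.\tag{2.2}$$

Let $\kappa=\operatorname{cond}A_0$, and let $\Delta_t=|B_0^{-1}(m_t-x^*)|/\sigma_0$ be the distance to the optimum in the initial metric. We have
$$a_d(A_0)\sigma_0^2\Delta_T^2\le m_T^\top Hm_T\le\sigma_T^2|A_Tz_T|^2/a_d(A_T),$$
so Lemma 2.1 gives
$$\log\Delta_T\le-\rho T+\Upsilon_T+3\Xi_T+\log(\kappa\sqrt d)+\log^+N_T.\tag{2.3}$$
Linear convergence therefore follows if $N_t$ stays bounded and $|p_t|$ is on average small compared with $\sqrt d$.

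## 3 Main results I: Convergence rate and number of evaluations

Define
$$\mathcal L=1+\log\kappa+\log^+\Delta_0,\qquad T_*=\frac{\mathcal L}{\theta c_1}.$$

**Theorem 3.1.** *For every $K_0\ge1$ and $\alpha\in(0,1/2)$ there is $\theta_0>0$ such that the following holds in every dimension. Suppose F1, W1, H1 and H2, with $\theta\le\theta_0$.*

*(i) From every initial state, almost surely,*
$$-(1+\alpha)\frac{c_\sigma}{d_\sigma}\le\liminf_{t\to\infty}\frac{\log|m_t-x^*|}{t}\le\limsup_{t\to\infty}\frac{\log|m_t-x^*|}{t}\le-(1-\alpha)\frac{c_\sigma}{d_\sigma}.$$

*(ii) If $p^\sigma_0=p^c_0=0$, then for every $T\ge T_*$,*
$$\mathbb P\big[\Delta_T\le e^{-(1-\alpha)Tc_\sigma/d_\sigma}\big]\ge1-\alpha .$$

Two settings are of particular interest. In both, H2 is checked by substitution.

**Corollary 3.2.** *Take $\theta=\theta_0$, any $c_\mu\in[0,\theta c_1]$, and zero initial paths.*

*(a) Let $c_\sigma=c_c=\theta\lambda/d$ and $c_1=\theta^3\lambda/d^2$. With probability at least $1-\alpha$, CMA-ES reaches $\Delta_T\le\varepsilon$ after*
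$$O\big(d^2\mathcal L+d\log(1/\varepsilon)\big)$$
*function evaluations. The implied constant depends only on $K_0$ and $\alpha$.*

*(b) Let $\lambda$, the weights, $d_\sigma$ and $c_1=2/((d+1.3)^2+\mu_w)$ have their default values [11], and let $c_\sigma=c_c=\mu_w^{3/4}/d$. Then Theorem 3.1 applies for all sufficiently large $d$, with $T_*=O(d^2\mathcal L)$.*

If the initial stepsize is at least the distance to the optimum, in the sense that $\Delta_0\le1$, then $\mathcal L=1+\log\kappa$. In (b), the common cumulation rate lies between the defaults $c_c\approx4/d$ and $c_\sigma\approx\mu_w/d$. Equal cumulation rates and $c_\mu=0$ are the choices of the original algorithm [13].

## 4 Main results II: Learning of the inverse Hessian

We measure the distance from $C_t$ to the multiples of $H^{-1}$ by the *mean condition number* of $A_t$, where
$$\mathcal K(A)=\Big(\frac1d\operatorname{tr}A^{1/2}\Big)^2\cdot\frac1d\operatorname{tr}A^{-1}\ \ge1 .$$
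Equality holds only for multiples of the identity. Suppose that $\mathcal K(A)\le L$, and let $\bar a=d/\operatorname{tr}A^{-1}$. Then $\operatorname{cond}A\le Ld^3$, and by Markov's inequality, for $s\in(0,1)$,
$$\text{fewer than }2sd\text{ eigenvalues of }A\text{ lie outside }[s\bar a,\ L\bar a/s^2].\tag{4.1}$$

**Theorem 4.1.** *In the setting of Theorem 3.1, with $\theta_0$ small enough, let $d\ge3$ and $L=\theta^{-1}\lambda^9(c_\sigma d)^{-4}$. If $p_0^\sigma=p_0^c=0$, then for every $T\ge T_*$,*
$$\frac1T\sum_{t=0}^{T-1}\mathbb P\Big[\mathcal K(A_t)\le L\ \text{ and }\ \frac{|B_t^{-1}(m_t-x^*)|}{\sigma_t}\le\frac1{\theta c_\sigma}\Big]\ge1-\alpha .$$
*For arbitrary initial paths, this holds for all sufficiently large $T$.*

In Corollary 3.2(a) we have $L=(\lambda/\theta)^5$. For a fixed population, this depends on neither $d$ nor $H$.

**Corollary 4.2.** *Suppose in addition that $c_\mu>0$ and $1-c_c\ne(1-c_\sigma)\sqrt{1-\beta}$. Then the normalized chain of [9], with the normalization $\det(\cdot)^{1/d}$, is positive Harris recurrent. Moreover, $t^{-1}\log|m_t-x^*|$ converges almost surely to a constant that does not depend on the initial state.*

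The next result applies to any randomized procedure that accesses $f$ through $n$ adaptively chosen comparisons of two function values. Part (b) is the counting bound of [17].

**Proposition 4.3.** *Let $d\ge3$. The constants below are absolute.*

*(a) Let $L\ge1$ and $\kappa\ge(KL)^8$. Suppose that, for every $H$ with $\operatorname{cond}H\le\kappa$, the procedure returns with probability at least $1/2$ a matrix $C$ with $\mathcal K(\sqrt CH\sqrt C)\le L$. Then $n\ge kd^2\log\kappa$.*

*(b) Suppose that, for every $x^*$ in the unit ball, the procedure locates $x^*$ within $\varepsilon$ with probability at least $1/2$. Then $n\ge d\log_3(1/\varepsilon)-1$.*

Fix $\lambda$, take the rates of Corollary 3.2(a), start with $C_0=I$ and $\Delta_0\le1$, and return $C_t$ at a uniformly random time $t<\lceil T_*\rceil$. By Theorem 4.1, this attains the bound in (a) up to a constant factor. The second phase attains the order in (b) by Theorem 3.1.

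## 5 Proof of Theorem 3.1

From now on $\theta$ is small enough for all the finitely many requirements below. We write
$$c=c_\sigma,\qquad\omega=\sqrt{\lambda/(cd)},\qquad\eta=\theta^{1/16},\qquad\bar p_t=|p_t|/\sqrt d,\qquad\bar q_t=|q_t|/\sqrt d .$$
Assumption W1 gives $w_i\le K_0\lambda^{-1}\log(e\lambda/i)$, hence $k\lambda\le\mu_w\le\lambda$. The assumptions also give $kc\bar p_t\le u_t\le Kc\bar p_t$ and
$$\omega\ge\theta^{-1/2},\qquad c\lambda^3+c\sqrt d\le K\theta,\qquad d\le\lambda/c\le c^{-2},\qquad c_1\lambda/c\le\theta c.\tag{5.1}$$

### 5.1 One-step and a priori estimates

For a standard Gaussian $n\times\lambda$ matrix, the largest singular value is at most $\sqrt n+\sqrt\lambda+s$ with probability at least $1-e^{-s^2/2}$. If $n\ge\lambda$, the smallest is at least $\sqrt n-\sqrt\lambda-s$ with the same probability [5, Theorem II.13].

The step $y_t$ is the image of a unit vector under $\mathbf U_t$. Hence, conditionally on the past and for any matrix $M$ determined by it,
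$$\|y_t\|_j\le K\sqrt d,\qquad\|My_t\|_j\le K\sqrt\lambda\,\|M\|_F.\tag{5.2}$$

**Lemma 5.1.** *Consider one iteration from a state with $A_t=A$ and $z_t=z$. Then*

*(a) $|A(z+\mathbb Ey)|\le|Az|$;*

*(b) $\operatorname{Cov}(y)\preceq KI$ and $\mathbb ES\preceq KI$;*

*(c) $\mathbb E\big[z^\top Ay+\frac12y^\top Ay\big]\le-k\sqrt\lambda\,|Az|+K\sqrt d\,\|A\|_F$.*

**Lemma 5.2.** *Let $X_t=\frac c\lambda(|p_t|^2+|q_t|^2)$ and $\bar X_t=1+X_t+\frac c\lambda\|\mathbf U_t\|^2$. Then $\xi_t\le K(c_1\lambda/c)\bar X_t\le K\theta c\bar X_t$. Moreover,*

*(a) $\mathbb P[\bar X_t>X_0e^{-kct}+K+x]\le2e^{-kx/c}$ for $x\ge0$;*

*(b) $\mathbb E\,e^{j(\Xi_t-\Xi_s)}\le\exp\big(K\theta(1+X_0e^{-kcs}+c(t-s))\big)$ for $s\le t$ and each fixed $j$.*

### 5.2 The stepsize does not collapse

For a large enough constant $K_1$, set
$$\ell=\lceil\omega^{-1/4}/c\rceil,\qquad t_0=\big\lceil K_1c^{-1}\big(1+X_0+\log^+(N_0/\sqrt\ell)\big)\big\rceil .$$
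Note that $k\lambda^3\le\ell\le1/c$ and $e^{\rho\ell}\le2$.

**Proposition 5.3.** *For $t\ge t_0-1$ we have $\|N_t\|_{100}\le K\sqrt\ell$.*

We first study $\ell$ iterations from an arbitrary state. Let $J_t=e^{-\rho t-3\Xi_t}N_t$. By (2.2), (5.2) and Lemma 5.1(a,b), we have $e^{u_{t+1}}J_{t+1}\le|v+\tilde y|$, where $v$ is known at time $t$ and
$$|v|\le J_t,\qquad\mathbb E_t\tilde y=0,\qquad\mathbb E_t|\tilde y|^2\le K,\qquad\mathbb E_t|\tilde y|^{2j}\le K\lambda^j .$$
It follows that
$$\mathbb E_t\big[e^{2u_{t+1}}J_{t+1}^2\big]\le J_t^2+K.\tag{5.3}$$
For $j\ge2$, expand $v\mapsto(|v|^2+\ell)^j$ to second order and use $\lambda^j\le K\ell^{j-1}$. This gives $\mathbb E_t(J_{t+1}^2+\ell)^j\le(1+K/\ell)(J_t^2+\ell)^j$, and therefore
$$\|J_t\|_{2j}\le K(N_0+\sqrt\ell)\qquad\text{for }t\le\ell.\tag{5.4}$$

The next lemma shows that a large value of $N_0$ is reduced within $\ell$ iterations. Either the gradient becomes smaller, or the mean travels far and the stepsize increases.

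**Lemma 5.4.** *Let $M\ge2$, and let $\theta$ be small enough depending on $M$. If $N_0\ge M\sqrt\ell$, then*
$$\mathbb P\big[J_\ell>N_0/\sqrt M,\ \Xi_\ell\le1\big]\le K/M,$$
*where $K$ does not depend on $M$.*

*Proof.* Let $E_1=\{\min_{t\le\ell}J_t\le N_0/M\}$ and $E_2=\{e^{\Upsilon_\ell}\ge M\}$. Applying (5.3) from the first time at which $J_t\le N_0/M$ gives $\mathbb E[J_\ell^2;E_1]\le N_0^2/M^2+K\ell$. Inequality (5.3) also gives
$$\mathbb E\big[J_\ell^2\min(e^{\Upsilon_\ell},M)^2\big]\le N_0^2+KM^2\ell.$$
Hence $\mathbb E[J_\ell^2;E_1\cup E_2]\le KN_0^2/M^2$. By Markov's inequality, it remains to show that $E_3=\{\Xi_\ell\le1\}\setminus(E_1\cup E_2)$ has probability at most $1/M$.

Let $\tau$ be the first time $t$ at which one of the following holds:
$$t=\ell,\qquad J_t\le N_0/M,\qquad e^{\Upsilon_t}\ge M,\qquad\Xi_t>1,\qquad\bar p_t\ge\omega^{2/3}.$$
Let $F(m)=\mu_w\,m^\top Hm/(2\sigma_0^2)$, so that
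$$F(m_{t+1})-F(m_t)=(\sigma_t/\sigma_0)^2\big(z_t^\top A_ty_{t+1}+\tfrac12y_{t+1}^\top A_ty_{t+1}\big).$$
For $t<\tau$ we have $\sigma_t/\sigma_0\in[1/2,M]$, $\|A_t\|_F\ge e^{-2}\|A_0\|_F$ and $N_t\ge N_0/M\ge\sqrt\ell$. Since $\sqrt{\lambda\ell}\ge\omega^{7/8}\sqrt d$, the negative term in Lemma 5.1(c) dominates. Thus
$$\mathbb E[F(m_0)-F(m_\tau)]\ge k\sqrt\lambda\,|A_0z_0|\,\mathbb E\tau/M.\tag{5.5}$$

On the other hand, convexity gives $F(m_0)-F(m_\tau)\le|A_0z_0|\,|Y|$, where
$$Y=\sum_{t<\tau}G_ty_{t+1},\qquad G_t=(\sigma_t/\sigma_0)R_1\cdots R_t .$$
For $t<\tau$ we have $\|G_t\|\le eM$ and $\|G_t-G_{t-1}\|\le KM(u_t+\rho+\xi_t)$. These increments sum to at most $KM^2$. In all terms of $Y$ but the last, substitute $\gamma_\sigma y_{t+1}=p_{t+1}-(1-c)p_t$ and sum by parts. Only paths $p_t$ with $t<\tau$ appear, so
$$|Y|\le KM^2\omega^{2/3}\sqrt{d/c}+eM\max_{t\le\ell}|y_t| .$$
The maximum has expectation at most $K\sqrt{\ell d}\le K\sqrt{d/c}$, and $\sqrt{d/c}=\sqrt\lambda/(c\omega)$. Comparison with (5.5) gives $\mathbb E\tau\le KM^3\omega^{-1/3}/c$. Hence $\mathbb P[\tau>\ell/2]\le KM^3\omega^{-1/12}$.

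On $E_3\cap\{\tau\le\ell/2\}$ we must have $\bar p_\tau\ge\omega^{2/3}$. Condition on the past at such a time $\tau$, and set $v=p_\tau/|p_\tau|$ and $\ell'=\lceil\omega^{-1/2}/c\rceil\le\ell/2$. By (5.2),
$$\mathbb E_\tau\sum_{i=1}^{\ell'}\gamma_\sigma|v^\top y_{\tau+i}|\le K\ell'\sqrt{c\lambda}\le K\omega^{1/2}\sqrt d .$$
With conditional probability at least $1-K\omega^{-1/6}$, we therefore have $\bar p_{\tau+i}\ge\omega^{2/3}/4$ for all $i\le\ell'$. In that case $\Upsilon_\ell\ge k\omega^{1/6}>\log M$, which excludes $E_3$. Altogether, $\mathbb P[E_3]\le KM^3\omega^{-1/12}\le1/M$. ∎

*Proof of Proposition 5.3.* If $N_0\ge M\sqrt\ell$, then Lemma 5.4, (5.4) and the Cauchy–Schwarz inequality give
$$\|J_\ell\mathbf 1\{\Xi_\ell\le1\}\|_{400}\le KM^{-1/800}N_0.$$
Fix $M$ so that the right-hand side is at most $N_0/16$. Use (5.4) when $N_0<M\sqrt\ell$ and on the event $\{\Xi_\ell>1\}$. Since $N_\ell\le2e^{3\Xi_\ell}J_\ell$, there are constants $K_2,K_3$ such that, from every state,
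$$\big\|e^{-K_2\Xi_\ell}N_\ell\big\|_{400}\le\tfrac14\big(N_0+K_3\sqrt\ell\big).$$

Let $V_i=N_{(i+1)\ell}/(N_{i\ell}+K_3\sqrt\ell)$ and $\Pi_{i,n}=V_i\cdots V_{n-1}$. Then
$$N_{n\ell}=N_0\Pi_{0,n}+K_3\sqrt\ell\sum_{i<n}\Pi_{i,n}.$$
By the Markov property, $\|e^{-K_2(\Xi_{n\ell}-\Xi_{i\ell})}\Pi_{i,n}\|_{400}\le4^{i-n}$. With Lemma 5.2(b) and the Cauchy–Schwarz inequality, this yields
$$\|\Pi_{i,n}\|_{200}\le2^{1+i-n}\exp\big(X_0e^{-kci\ell}\big).$$

Suppose that $n\ell\ge t_0/2$, so that $n\ge ct_0/2$. The terms with $i\ge n/2$ contribute at most $K\sqrt\ell$ to $\|N_{n\ell}\|_{200}$. The others contribute at most $K(N_0+\sqrt\ell)2^{-n/2}e^{X_0}\le K\sqrt\ell$. For times between two multiples of $\ell$, apply (5.4), Lemma 5.2(b) and the Cauchy–Schwarz inequality once more. ∎

### 5.3 The evolution paths are short

For zero initial paths, we call $T$ *admissible* when $T\ge T_*$. For other initial paths, the word means that $T$ is large enough, depending on the initial state and the parameters. We write $\operatorname{Av}(g_t)=\frac1T\sum_{t=1}^T\mathbb Eg_t$. The length of $q_t$ in the directions of high curvature is measured by
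$$h_t=|A_{t-1}q_t|/\|A_{t-1}\|_F .$$

**Proposition 5.5.** *For admissible $T$,*
$$\operatorname{Av}(\bar p_t^2+h_t^2)\le K\eta^2\qquad\text{and}\qquad\operatorname{Av}(u_t+\xi_t)\le K\eta c .$$
*From every initial state, $\limsup_T(\Upsilon_T+\Xi_T)/T\le K\eta c$ almost surely.*

*Proof.* We collect the error terms in one variable, and then prove three pathwise inequalities that bound $h$ by $\bar p$, $\bar p$ by $\bar q$, and $\bar q$ by $h$.

Let $n_t=\sqrt c\,N_t^+$ and $s_t=\operatorname{tr}(A_{t-1}^2S_t)/\|A_{t-1}\|_F^2$, and define
$$
\begin{aligned}
r_t={}&n_t^2+\bar p_t^2n_t^2\,\mathbf 1\{n_t>\omega^{-1/16}\}+\theta s_t+\delta_t^3/c_1+\xi_t/c\\
&+c^{-1}\big(|p_t|^2+|q_t|^2+n_t^2\big)\mathbf 1\{\xi_{t-1}>\sqrt\theta\,c\}.
\end{aligned}
$$
Let $t\ge t_0$. Proposition 5.3 and (5.2) give $\|n_t\|_{100}\le K\omega^{-1/8}$, and Lemma 5.2 gives $\|\bar p_t\|_4\le K\omega$. The second term thus has mean at most $\omega^2\,\mathbb E[\bar p_t^2n_t^{34}]\le K\omega^{-1/4}$. The next three terms have mean at most $K\theta$, by Lemmas 5.1(b) and 5.2 and because $c_1^2(\lambda/c)^3\le\theta^2c\lambda$. In the last term, the event has probability at most $2e^{-k/c}$, and its prefactor has $L^2$ norm at most $Kc^{-3}$. Hence
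$$\mathbb Er_t\le K\eta^2\qquad\text{for }t\ge t_0.\tag{5.6}$$
The same estimates show that $\sup_{t\ge t_0}\mathbb Er_t^2<\infty$.

*Step 1: $h$ is small compared with $\bar p$.* Let $\tilde m_t=\gamma_c\sqrt{\mu_w}\,m_t/\sigma_{t-1}$. The update of $p^c$ can be written
$$p^c_{t+1}-\tilde m_{t+1}=(1-c_c)(p^c_t-\tilde m_t)+(1-c_c-e^{\rho-u_t})\,\tilde m_t ,$$
and $|1-c_c-e^{\rho-u_t}|\le Kc(1+\bar p_t)$. Consider the norms $|x|_t=|B_{t-1}Hx|/\|A_{t-1}\|_F$. They satisfy
$$|x|_{t+1}\le e^{3\xi_t}|x|_t,\qquad|p^c_t|_t=h_t,\qquad|\tilde m_t|_t\le Kn_t .$$
Put $b_t=|p^c_t-\tilde m_t|_t$, so that $|h_t-b_t|\le Kn_t$. If $\xi_t\le\sqrt\theta c$, then
$$b_{t+1}\le(1-c_c/2)b_t+Kc(1+\bar p_t)n_t .$$
Otherwise we use $b_{t+1}\le|q_{t+1}|+Kn_{t+1}$. By convexity of the square, in both cases
$$b_{t+1}^2\le(1-c_c/2)b_t^2+Kc\big(\omega^{-1/8}\bar p_t^2+r_t+r_{t+1}\big).\tag{5.7}$$

*Step 2: $\bar p$ is bounded by $\bar q$.* We have $q_{t+1}=(1-c_c)R_t^{-1}q_t+\gamma_cy_{t+1}$. Let $b'_t=|p_t-(\gamma_\sigma/\gamma_c)q_t|/\sqrt d$. The step $y_{t+1}$ cancels in $b'_{t+1}$, so
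$$b'_{t+1}\le(1-c)b'_t+K(c+\xi_t)\bar q_t .$$
When $\xi_t>\sqrt\theta c$, we use $b'_{t+1}\le K(\bar p_{t+1}+\bar q_{t+1})$ instead. In both cases
$$(b'_{t+1})^2\le(1-c)(b'_t)^2+Kc\big(\bar q_t^2+r_{t+1}\big).\tag{5.8}$$

*Step 3: $\bar q$ is bounded by $h$.* Let $\delta_t^+=\operatorname{tr}(A_{t-1}^2D_t)/\|A_{t-1}\|_F^2$. It is at most $\delta_t$, and at most $2c_1(h_t^2+\theta s_t)$. From (2.1) and $\operatorname{tr}(ADAD)\le\|D\|\operatorname{tr}(A^2D)$ we get
$$\|A_t\|_F^2\le(1-\beta)^2\|A_{t-1}\|_F^2\big(1+(2+\delta_t)\delta_t^+\big).$$
Distinguishing $\delta_t\le1$ from $\delta_t>1$, we obtain
$$\log\frac{\|A_t\|_F}{\|A_{t-1}\|_F}\le\log(1-\beta)+4c_1(h_t^2+\theta s_t)+\delta_t^3.\tag{5.9}$$
Furthermore, $\log\det(I+D_t)\ge\log(1+\delta_t)\ge\delta_t/2-\delta_t^3$, and $\delta_t\ge c_1|q_t|^2$. The potential
$$\Psi_t=\log\frac{\|A_t\|_F}{\sqrt d}-\frac1d\log\det A_t\ \in[0,\log\operatorname{cond}A_t]$$
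therefore satisfies
$$\Psi_t-\Psi_{t-1}\le c_1\big(4h_t^2-\tfrac12\bar q_t^2+4r_t\big).\tag{5.10}$$

*Step 4: summation.* Sum (5.7), (5.8) and (5.10), and use $h_t\le b_t+Kn_t$ and $\bar p_t\le b'_t+K\bar q_t$. The sum of the $\bar p_t^2$ returns on the right-hand side with a factor $K\omega^{-1/8}<1/2$ and is absorbed. This gives the pathwise bound
$$\sum_{t=t_0}^T(\bar p_t^2+h_t^2)\le K\sum_{t=t_0}^Tr_t+\frac Kc\big(b_{t_0}^2+(b'_{t_0})^2\big)+\frac K{c_1}\Psi_{t_0-1}.\tag{5.11}$$

Suppose that $X_0=0$. Since $N_0\le\sqrt\lambda\,\Delta_0$, we have $ct_0\le K\mathcal L$. Lemma 5.2 and (5.1) then give
$$\mathbb E\Psi_{t_0-1}\le\log\kappa+4\mathbb E\Xi_{t_0}\le K\mathcal L,\qquad\frac1c\,\mathbb E\big[b_{t_0}^2+(b'_{t_0})^2\big]\le\frac{K\lambda}{c^2}\le\frac K{c_1},$$
and $\sum_{t<t_0}\mathbb E(\bar p_t^2+h_t^2)\le Kt_0\lambda/c\le K\mathcal L/c_1$. With (5.6), we find
$$\operatorname{Av}(\bar p_t^2+h_t^2)\le K\eta^2+K\mathcal L/(c_1T).$$
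This proves the first bound for $T\ge T_*$. For general $X_0$, the initial terms have finite means that do not depend on $T$. The second bound follows from the first and Lemma 5.2.

*Step 5: the almost sure bound.* By (5.11) and $\xi_t\le cr_t$, it suffices to prove $\limsup_T\frac1T\sum_{t_0\le t\le T}r_t\le K\eta^2$.

Let $t'=t-\lfloor\sqrt t\rfloor$. The eighth moments of $X_t$ and $N_t$ are bounded, so almost surely $X_t+N_t\le t^{1/4}$ for all large $t$. For the process restarted at time $t'$, the value of $t_0$ is then at most $t-t'$. By (5.6), almost surely $\mathbb E_{t'}r_t\le K\eta^2$ for all large $t$.

The variables $r_t-\mathbb E_{t'}r_t$ are bounded in $L^2$, and those with indices $s$ and $t$ are orthogonal when $s\le t'$. Their sum up to $T$ thus has second moment $O(T^{3/2})$. By the Borel–Cantelli lemma it is $o(T)$ along $T=i^4$. Since $r_t\ge0$, the bound on $\frac1T\sum r_t$ extends to all $T$. ∎

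### 5.4 Proof of Theorem 3.1

We have $cT_*\ge\mathcal L/(\theta^2c)$. Hence, for admissible $T$, Proposition 5.3 and (5.1) give
$$\log(\kappa\sqrt d)+\mathbb E\log^+N_T\le K\eta cT.\tag{5.12}$$
By (2.3) and Proposition 5.5, $\log\Delta_T+\rho T$ is at most a nonnegative variable with mean at most $K\eta\rho T$. Markov's inequality proves (ii) once $K\eta\le\alpha^2$.

Since $\log^+N_T=o(T)$ almost surely, (2.3) and Proposition 5.5 also prove the upper bound in (i).

For the lower bound, (2.1) gives
$$\Delta_T\ge e^{-\rho T}(1-\beta)^{T/2}|z_{T-1}+y_T|/\sqrt{\mu_w}.$$
Each fixed ordering of the samples produces a standard Gaussian step, so the conditional density of $y_T$ is at most $\lambda!$ times the Gaussian density. By the Borel–Cantelli lemma, almost surely
$$|z_{T-1}+y_T|\ge T^{-2}\quad\text{for all large }T.\tag{5.13}$$
As $\beta\le K\theta\rho$, the lower bound follows. ∎

## 6 Proof of Theorem 4.1

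We show that selection has almost no effect in the directions of very small curvature. In these directions the path $q_t$ would behave like a sum of independent steps and would not be short, contrary to what Section 5.3 implies. Throughout, $T$ is admissible and $d\ge3$.

### 6.1 The normalized mean

Let $z_*=\sqrt\lambda/(\eta c)$ and $Z_t=\log^+(|z_t|/z_*)$.

**Lemma 6.1.** *We have $\operatorname{Av}(\mathbf 1\{Z_{t-1}>0\})\le K\eta$ and $\operatorname{Av}|Z_t-Z_{t-1}|\le K\eta c$.*

*Proof.* Let $v$ be a unit vector along $z_{t-1}$. By (2.1), $|z_t|\ge e^{\rho-u_t-\xi_t}(|z_{t-1}|-|v^\top y_t|)$. Since $\log^+$ is $1$-Lipschitz,
$$Z_t-Z_{t-1}\ge\rho\,\mathbf 1\{Z_{t-1}>0\}-\big(u_t+\xi_t+2|v^\top y_t|/z_*\big).$$
The parenthesis has average at most $K\eta c$. Moreover $|z_T|\le\kappa\sqrt d\,e^{4\Xi_T}N_T$, so $\mathbb EZ_T\le K\eta cT$ by (5.12). Summing over $t$ proves both claims. ∎

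### 6.2 The strength of selection

Let $\nu_t$ be the supremum of the density of $\phi_t(U)$ for a standard Gaussian vector $U$. Define
$$\Lambda(A)=\sqrt{a_1a_3}+d^{-1/2}\sum_{i\ge3}\sqrt i\,a_i .$$

**Lemma 6.2.** *We have $\operatorname{Av}\big(\nu_{t-1}\Lambda(A_{t-1})\big)\le K\lambda^{3/2}$.*

*Proof.* Drop the time index and work in an eigenbasis of $A$. Fourier inversion gives
$$\nu\le\int_{\mathbb R}\prod_j(1+s^2a_j^2)^{-1/4}\exp\Big(-\frac{s^2a_j^2z_j^2}{2\mu_w(1+s^2a_j^2)}\Big)\,ds .$$
The first three factors give $\nu\sqrt{a_1a_3}\le K$.

Fix $i\ge3$, and set $\hat z=(A+a_iI)^{-1}Az$ and $Y=(|\hat z|^2+i)^{1/2}$. The integrand is at most
$$(1+s^2a_i^2)^{-i/4}\exp\big(-\min(1,s^2a_i^2)|\hat z|^2/(2\mu_w)\big).$$
Hence $\nu a_i\le K\min(i^{-1/2},\sqrt\lambda/|\hat z|)\le K\sqrt\lambda/Y$. Since $\sum_{i\le d}i^{-1/2}\le2\sqrt d$, it remains to prove
$$\operatorname{Av}(i/Y_{t-1})\le K\lambda.\tag{6.1}$$

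This is clear for $i\le100\lambda$, so let $i>100\lambda$. With $A$, $\hat z$ and $Y$ taken at time $t-1$, put $\hat y=(A+a_iI)^{-1}Ay_t$ and $Y^+=(|\hat z+\hat y|^2+i)^{1/2}$. The length $|\hat y|$ is at least half the smallest singular value of the first $i$ rows of $\mathbf U_t$. The event $E=\{|\hat y|\ge\sqrt i/4\}$ therefore has conditional probability at least $1/2$. As $Y^+\le Y+|\hat y|$,
$$Y^+-Y=\frac{2\hat z^\top\hat y+|\hat y|^2}{Y^++Y}\ge-\frac{2|\hat z^\top\hat y|}{Y}+\frac{i}{36Y}\mathbf 1_E .$$

Next, (2.1) gives
$$\big(A+a_i(A_t)(R_tR_t^\top)^{-1}\big)R_t\hat z_t=e^{\rho-u_t}(A+a_iI)(\hat z+\hat y).$$
By Lemma 2.1, the matrix in parentheses on the left differs from $A+a_iI$ by at most $(e^{4\xi_t}-1)a_i$ in norm. Thus $Y_t\ge e^{-u_t-5\xi_t}Y^+$. For $\tilde Y_t=\min(Y_t,2d)$, we obtain
$$\mathbb E_{t-1}\tilde Y_t-\tilde Y_{t-1}\ge\frac{i}{72Y}\mathbf 1\{Y\le d\}-K\sqrt\lambda-Kd\,\mathbb E_{t-1}(u_t+\xi_t).$$
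Averaging proves (6.1), because $cd\le\lambda$, $T\ge kd$, and $i/Y\le1$ when $Y>d$. ∎

### 6.3 The path in the directions of small curvature

Let $O_t=H^{-1/2}B_t^{-1}/\sqrt{\operatorname{tr}A_t^{-1}}$, so that $O_t^\top O_t=A_t^{-1}/\operatorname{tr}A_t^{-1}$. Set
$$v_t=O_{t-1}q_t,\qquad\delta_t^-=\operatorname{tr}(O_{t-1}D_tO_{t-1}^\top),\qquad\epsilon_t=(\delta_t^-\delta_t)^{1/2}|q_t| .$$

**Lemma 6.3.** *We have $\operatorname{Av}|v_t|^2\le K\eta$ and $\operatorname{Av}(\epsilon_t)\le K\eta c$.*

*Proof.* From $(I+D_t)^{-1}\preceq I-D_t/(1+\delta_t)$ and $\delta_t^-\le\delta_t$, we get
$$\log\frac{\operatorname{tr}A_t^{-1}}{\operatorname{tr}A_{t-1}^{-1}}\le-\log(1-\beta)-\tfrac12\delta_t^-+\delta_t^3 .$$
Add (5.9) and sum over $t$. Since $d^{-3/2}\|A\|_F\operatorname{tr}A^{-1}\in[1,\operatorname{cond}A]$, Proposition 5.5 gives $\operatorname{Av}(\delta_t^-)\le K\eta c_1$. The first claim follows from $c_1|v_t|^2\le\delta_t^-$.

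By Lemma 5.2, $\operatorname{Av}(\delta_t|q_t|^2)\le Kc_1(\lambda/c)^2$. The Cauchy–Schwarz inequality then gives $\operatorname{Av}(\epsilon_t)\le Kc_1\lambda/c\le K\eta c$. ∎

**Lemma 6.4.** *Let $\Phi(v)=1-e^{-|v|^2/2}$. For $t\ge1$,*
$$\mathbb E_t\Phi(v_{t+1})-\Phi(v_t)\ge kc-Kc|v_t|^2-\epsilon_t-\frac{K\lambda^{5/2}\nu_tz_*e^{Z_t}}{\operatorname{tr}A_t^{-1}} .$$

*Proof.* Write $v_{t+1}=\bar v+\gamma_cO_ty_{t+1}$, with $\bar v=(1-c_c)O_tR_t^{-1}q_t$. We have $B_t^{-1}R_t^{-1}=B_{t-1}^{-1}(R_tR_t^\top)^{-1}$ and $\operatorname{tr}A_{t-1}^{-1}\ge(1-\beta)\operatorname{tr}A_t^{-1}$. Hence, for a scalar $s\ge1-c_c$,
$$\bar v=s\big(v_t-O_{t-1}D_t(I+D_t)^{-1}q_t\big).$$
The subtracted vector has length at most $\epsilon_t$. The function $\Phi$ is $1$-Lipschitz and satisfies $\Phi(sv)\ge\min(1,s^2)\Phi(v)$. Thus $\Phi(\bar v)\ge(1-2c_c)\Phi(v_t)-\epsilon_t$.

Drop the time indices, and work in an eigenbasis of $A$. Put $\Omega_i=1/(a_i\operatorname{tr}A^{-1})$, so that $\sum\Omega_i=1$. We bound the mean of each $y_i$ from above and its second moment from below.

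The function $W$ in formula (A.1) of the appendix is $\lambda^2\nu$-Lipschitz. Changing the sign of the $i$-th coordinate of $U$ changes $\phi(U)$ by $2a_i|z_iU_i|/\sqrt{\mu_w}$. Therefore $|\mathbb Ey_i|\le\lambda^2\nu a_i|z_i|$, and
$$|O\,\mathbb Ey|^2=\sum_i\Omega_i(\mathbb Ey_i)^2\le\frac{\lambda^2\nu|z|\,|\mathbb Ey|}{\operatorname{tr}A^{-1}}\le\frac{K\lambda^{5/2}\nu|z|}{\operatorname{tr}A^{-1}}.\tag{6.2}$$

Let $\phi^i(u)=a_i(z_iu_i/\sqrt{\mu_w}+u_i^2/2)$ be the part of $\phi$ that depends on the $i$-th coordinate. Let $P_i$ be the probability that $\phi$ and $\phi-\phi^i$ rank the samples differently. This requires $|\phi(U^j)-\phi(U^l)|\le2|\phi^i(U^j)|$ for some $j\ne l$. Conditioning on $U^j$ gives $P_i\le4\lambda^2\nu a_i(|z_i|+1)$, hence
$$c\sum_i\Omega_iP_i\le\frac{4c\lambda^2\nu(\sqrt d\,|z|+d)}{\operatorname{tr}A^{-1}}\le\frac{K\lambda^2\nu\max(|z|,z_*)}{\operatorname{tr}A^{-1}}.\tag{6.3}$$
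Under the ranking by $\phi-\phi^i$, the $i$-th coordinate of the step is standard normal. Thus $\mathbb Ey_i^2\ge1-\sqrt{3P_i}\ge\frac12-\frac32P_i$.

With $x=\gamma_cOy$, Taylor's formula gives
$$\mathbb E\Phi(\bar v+x)\ge\Phi(\bar v)+e^{-|\bar v|^2/2}\Big(\bar v^\top\mathbb Ex+\tfrac12\mathbb E|x|^2-\tfrac12\mathbb E(\bar v^\top x)^2\Big)-K\,\mathbb E|x|^3 .$$
Here $\mathbb E|x|^2=\gamma_c^2\sum\Omega_i\mathbb Ey_i^2$, and $\mathbb E|x|^3\le K(c\lambda)^{3/2}\le K\sqrt\theta\,c$. By Young's inequality and Lemma 5.1(b),
$$|\bar v^\top\mathbb Ex|\le Kc|\bar v|^2+|O\,\mathbb Ey|^2,\qquad\mathbb E(\bar v^\top x)^2\le Kc|\bar v|^2\big(1+|O\,\mathbb Ey|^2\big).$$
Since $|\bar v|^2e^{-|\bar v|^2/2}\le2\Phi(\bar v)$, we find
$$\mathbb E\Phi(\bar v+x)\ge(1-Kc)\Phi(\bar v)+kc-K|O\,\mathbb Ey|^2-Kc\sum_i\Omega_iP_i .$$
We conclude with (6.2), (6.3), the lower bound on $\Phi(\bar v)$, and $\Phi(v_t)\le|v_t|^2$. ∎

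### 6.4 Proofs of Theorem 4.1 and Corollary 4.2

*Proof of Theorem 4.1.* Let $Q_t=\Lambda(A_t)\operatorname{tr}A_t^{-1}$ and $Q_*=\lambda^4z_*/(\eta c)$. Let $\vartheta_t$ be the projection of $\log(Q_t/Q_*)-Z_t$ onto $[0,1]$. Then
$$|\vartheta_t-\vartheta_{t-1}|\le4\xi_t+|Z_t-Z_{t-1}|,$$
and the right-hand side has average at most $K\eta c$.

Multiply the inequality of Lemma 6.4 by $\vartheta_t$, take expectations, and sum over $1\le t<T$. Summation by parts bounds the left-hand side by $1+K\eta cT$. When $\vartheta_t>0$, the last term in Lemma 6.4 is at most $K\eta c\lambda^{-3/2}\nu_t\Lambda(A_t)$. Lemmas 6.2 and 6.3 therefore give $\sum_{t<T}\mathbb E\vartheta_t\le K\eta T$.

If $Z_t=0$ and $Q_t\ge eQ_*$, then $\vartheta_t=1$. With Lemma 6.1, the event $\{|z_t|\le z_*,\ Q_t\le eQ_*\}$ thus has average probability at least $1-K\eta$.

It remains to bound $\mathcal K$ by $Q$. The Cauchy–Schwarz inequality gives $(\sum_{i\ge3}\sqrt{a_i})^2\le2d\Lambda(A)$. Since $a_3\operatorname{tr}A^{-1}\ge d-2\ge d/3$, we also have $a_1\operatorname{tr}A^{-1}\le3Q^2/d$. Hence
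$$\mathcal K(A)\le24(Q/d^2)^2+4Q/d^2 .$$
On the event above, $\mathcal K(A_t)\le K\lambda^9(\eta cd)^{-4}\le L$ and $|z_t|/\sqrt{\mu_w}\le K/(\eta c)\le1/(\theta c)$. ∎

*Proof of Corollary 4.2.* With $\varrho_t=(\det C_t)^{1/d}$, the chain of [9] is
$$\Big(\frac{m_t}{\sigma_t\sqrt{\varrho_t}},\ p_t^\sigma,\ \frac{p^c_t}{\sqrt{\varrho_{t-1}}},\ \frac{C_t}{\varrho_t},\ \frac{\varrho_t}{\varrho_{t-1}}\Big).$$
Theorem 3.1(i) of [9] applies to functions satisfying F1 when $c_c,c_\sigma,\beta\in(0,1)$, $c_\mu>0$ and $1-c_c\ne(1-c_\sigma)\sqrt{1-\beta}$. It states that this chain is irreducible and aperiodic, and that compact sets are small.

On the event of Theorem 4.1 intersected with $\{\bar X_t\le K\}$, the chain lies in a compact set $\mathsf C$ that does not depend on the initial state. By Lemma 5.2(a), from every state this intersection has average probability at least $1/3$ for large $T$. By Lévy's zero–one law, $\mathsf C$ is almost surely visited infinitely often, so the chain is Harris recurrent [15, Proposition 9.1.7]. For a null chain, the probability of being in a small set tends to zero [15, Theorem 18.2.2]. The chain is therefore positive.

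The increments of $\log\sigma_t$, $\log\varrho_t$ and $\log\operatorname{cond}A_t$ are functions of two consecutive states, bounded by $K(\rho+u_t+\xi_t)$. They are integrable at stationarity, by Lemma 5.2 and Fatou's lemma. The law of large numbers [15, Theorem 17.0.1] shows that the three quantities, divided by $t$, converge to constants. The third constant is zero by recurrence. Finally,
$$\log|m_{t+1}|=\log(\sigma_t\sqrt{\varrho_t})+\log|z_t+y_{t+1}|+O(1+\log\operatorname{cond}A_t).$$
The middle term is $o(t)$, by (5.13) and because $|z_t+y_{t+1}|\le\sqrt d\,N_{t+1}^+\operatorname{cond}A_t$. ∎

## 7 Conclusion and perspectives

On ellipsoidal functions, the rank-one update with cumulation removes the ill-conditioning within $O(d^2\log\kappa)$ evaluations. CMA-ES then needs $O(d)$ evaluations per digit of accuracy. Both statements follow from one property: after the transient, the evolution paths are short.

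**Limitations and perspectives.**

- The complete default setting remains open. The constant $\theta_0$ given by the proof is very small, the two cumulation rates must be comparable, and the rank-one update must dominate the rank-$\mu$ update.
- As in [9], negative weights and the stalling of $p^c$ used in implementations are not considered.
- The factor $d^2\log\kappa$ is shown to be necessary for learning the Hessian. For high-accuracy minimization alone, order $d^2$ evaluations are necessary even with exact function values [6], but we do not prove that the factor $\log\kappa$ is.
- We prove positive recurrence of the normalized chain in this regime, but not its geometric ergodicity.

## Appendix A: Proofs in Sections 2.3 and 5.1

*Proof of Lemma 2.1.* Let $B=B_{t-1}$, $B'=B_t/\sqrt{1-\beta}$ and $\tilde R=B^{-1}B'$. Then $\tilde R\tilde R^\top=I+D_t$, so $\|\tilde R^{-1}\|\le1$. Put $Y=\tilde R-I$. From $B(B'-B)+(B'-B)B'=BD_tB$ and $B=\tilde R^{-\top}B'$, we get
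$$BY+YB'=D_t\tilde R^{-\top}B'.$$
Use an eigenbasis of $B$ on the left and one of $B'$ on the right, with eigenvalues $b_i$ and $b'_j$. The equation becomes
$$Y_{ij}=\frac{b'_j}{b_i+b'_j}\,(D_t\tilde R^{-\top})_{ij}.$$
Hence $\|Y\|_F\le\|D_t\|_F\le\delta_t$, and $\|R_t-I\|\le\beta+\delta_t$. The bound for the inverse follows from $\|R_t^{-1}\|\le2$. ∎

*Proof of Lemma 5.1.* (a) Let $W(s)$ be $\lambda$ times the expected weight of a sample whose $\phi$-value is $s$. This function is nonnegative and nonincreasing, $\mathbb EW(\phi(U))=1$, and
$$\mathbb Ey=\sqrt{\mu_w}\,\mathbb E[W(\phi(U))\,U].\tag{A.1}$$
Work in an eigenbasis of $A$, and assume by symmetry that $z_i\ge0$. Given the other coordinates, $W(\phi(U))$ is a nonincreasing function of $|V|$, where $V=U_i+z_i/\sqrt{\mu_w}$. The reflection $U_i\mapsto-U_i$ shows that $\mathbb E[WU_i]\le0$. The density of $V$ is at least as large at $x>0$ as at $-x$, so $\mathbb E[WV]\ge0$. Thus $0\le z_i+\mathbb Ey_i\le z_i$, which proves (a).

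(b) Fix a unit vector $v$, and let $x_i=v^\top U^{i:\lambda}$. For deterministic coefficients $\pi_i$, the Cauchy–Schwarz inequality gives
$$\mathbb E\sum_i\pi_ix_i^2\le\sqrt{3\lambda}\,\Big(\sum_i\pi_i^2\Big)^{1/2}.\tag{A.2}$$
Taking $\pi_i=w_i$ proves the bound on $\mathbb ES$.

Now delete the sample of rank $j$ and assign the weights to the remaining samples. The sum $\sum w_ix_i$ decreases by $w_jx_j-\sum_{i\ge j}(w_i-w_{i+1})x_{i+1}$. The square of this quantity is at most
$$2w_j^2x_j^2+2w_j\sum_{i\ge j}(w_i-w_{i+1})x_{i+1}^2 .$$
After summation over $j$, the coefficient of $x_i^2$ is at most $K\lambda^{-2}\log^2(e\lambda/i)$, by W1. The Efron–Stein inequality [3, Theorem 3.1] bounds the variance by the expected sum of these squared changes. By (A.2), $\operatorname{Var}\sum w_ix_i\le K/\lambda$, and so $\operatorname{Var}(v^\top y)\le K$.

(c) Let $g=Az$. Up to a constant, $\phi(u)=g^\top u/\sqrt{\mu_w}+\psi(u)$, where $\psi(u)=\frac12(u^\top Au-\operatorname{tr}A)$ and $\mathbb E\psi(U)^2=\|A\|_F^2/2$.

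For $i\le\lambda/2$, let $V^i$ be whichever of $U^{2i-1}$ and $U^{2i}$ has the smaller scalar product with $g$. Then $\mathbb E\,g^\top V^i=-|g|/\sqrt\pi$. By the rearrangement inequality, $\sum w_i\phi(U^{i:\lambda})\le\sum w_i\phi(V^i)$. Therefore
$$g^\top y\le\sqrt{\mu_w}\sum_iw_ig^\top V^i+2\sqrt{\mu_w}\Big(\sum_j\psi(U^j)^2\Big)^{1/2},$$
and $\mathbb E\,g^\top y\le-\sqrt{\mu_w/\pi}\,|g|+2\lambda\|A\|_F$. By (b) and (5.2), $\mathbb E\,y^\top Ay\le K\operatorname{tr}A+K\lambda\|A\|$. We conclude with $\operatorname{tr}A\le\sqrt d\,\|A\|_F$ and $\lambda\le K\sqrt d$. ∎

*Proof of Lemma 5.2.* The bound on $\xi_t$ follows from $\operatorname{tr}S_t\le\|\mathbf U_t\|^2$ and $c_\mu\le c_1$.

Write $q_t=\tilde q+\gamma_cy_t$, where $\tilde q$ is known at time $t-1$ and
$$|\tilde q|^2\le\frac{(1-c_c)^2}{1-\beta}|q_{t-1}|^2\le(1-c_c)|q_{t-1}|^2.$$
If $v$ is a unit vector along $\tilde q$, then
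$$|q_t|^2\le(1+c_c/2)|\tilde q|^2+4|\mathbf U_t^\top v|^2+2c_c\|\mathbf U_t\|^2 .$$
The same estimate holds for $p_t$, with $c_\sigma$ and a unit vector $v'$. Hence $X_t\le(1-kc)X_{t-1}+c\zeta_t$, where
$$\zeta_t=K\Big(1+\frac{|\mathbf U_t^\top v|^2+|\mathbf U_t^\top v'|^2}{\lambda}+\frac{\|\mathbf U_t\|^2}{d}\Big).$$
Iterating and summing this recursion gives
$$X_t\le X_0e^{-kct}+c\sum_{r\le t}(1-kc)^{t-r}\zeta_r,\qquad\Xi_t-\Xi_s\le K\theta\Big(X_s+c\sum_{s<r\le t}\zeta_r\Big).$$
We have $\mathbb E_{t-1}e^{k\zeta_t}\le2$. By Jensen's inequality and successive conditioning,
$$\mathbb E\exp\Big(\sum_r\pi_r\zeta_r\Big)\le\exp\Big(K\sum_r\pi_r\Big)$$
for deterministic $\pi_r\in[0,k]$. This proves (b). It also gives $\mathbb E\exp\big(k(X_t-X_0e^{-kct})/c\big)\le e^{K/c}$. Part (a) follows from Markov's inequality and the tail bound on $\|\mathbf U_t\|$. ∎

## Appendix B: Proof of Proposition 4.3

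We draw the problem at random. By averaging, we may then assume that the procedure is deterministic, so it has at most $3^n$ possible outputs. For (b), take $x^*$ uniform in the unit ball. Each output succeeds with probability at most $\varepsilon^d$, so $3^n\varepsilon^d\ge1/2$.

For (a), let $j=\lfloor d/2\rfloor$ and $s=\kappa^{1/4}-1$. Split $x=(x_1,x_2,x_3)$ with $x_1,x_2\in\mathbb R^j$. Draw $G$ uniformly from the operator norm unit ball of $\mathbb R^{j\times j}$, and set
$$x^\top H_Gx=|x_1+sGx_2|^2+|x_2|^2+|x_3|^2 .$$
Then $\operatorname{cond}H_G\le(1+s)^4=\kappa$.

Suppose that one output $C$ succeeds for both $G$ and $G'$. Apply (4.1) with parameter $1/100$ to each of the two problems. There is a subspace $\mathsf V$ of codimension less than $d/25\le j/8$ on which the ratio $x^\top H_{G'}x/x^\top H_Gx$ varies by a factor at most $(10^6L)^2$. This subspace contains a nonzero vector $(x_1,0,0)$, at which the ratio is $1$.

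Set $\epsilon=10^6L/s$. Testing the ratio on the vectors $(-sGx_2,x_2,0)\in\mathsf V$ gives $|(G-G')x_2|\le\epsilon|x_2|$ on a subspace of codimension at most $j/8$. Thus $G-G'$ is within $\epsilon$, in operator norm, of a product $XY^\top$, where $X$ and $Y$ have $\lfloor j/8\rfloor$ columns, $\|X\|\le2$ and $\|Y\|\le1$.

Taking $\epsilon$-nets for $X$ and $Y$, we cover the set of matrices $G$ for which $C$ succeeds by at most $(5/\epsilon)^{j^2/4}$ balls of radius $4\epsilon$. When $\kappa\ge(KL)^8$, this set has probability at most
$$(5/\epsilon)^{j^2/4}(4\epsilon)^{j^2}\le(11\epsilon)^{3j^2/4}\le\kappa^{-3j^2/32}.$$
Hence $3^n\kappa^{-3j^2/32}\ge1/2$, which proves (a). ∎

## References

1. Y. Akimoto, A. Auger, T. Glasmachers, D. Morinaga. Global linear convergence of evolution strategies on more than smooth strongly convex functions. *SIAM J. Optim.* 32(2), 2022.
2. A. Auger, N. Hansen. Linear convergence of comparison-based step-size adaptive randomized search via stability of Markov chains. *SIAM J. Optim.* 26(3), 2016.
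3. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
4. R. H. Byrd, J. Nocedal. A tool for the analysis of quasi-Newton methods with application to unconstrained minimization. *SIAM J. Numer. Anal.* 26(3), 1989.
5. K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.
6. Y. Dorn, D. Dvinskikh, T. Loginov, O. Osmanov, A. Shestakov, N. Tupitsa, A. Gasnikov. Lower bounds for gradient-free convex optimization and convex-concave saddle-point problems. arXiv:2610.00345, 2026.
7. A. Gissler. *Linear convergence of evolution strategies with covariance matrix adaptation.* PhD thesis, Institut Polytechnique de Paris, 2024.
8. A. Gissler. Linear convergence of evolution strategies to local minima by coupling with quadratic models. arXiv:2611.32263, 2026.
9. A. Gissler, S.-C. Wolf, A. Auger, N. Hansen. Irreducibility of nonsmooth state-space models with an application to CMA-ES. arXiv:2409.20107, 2024.
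10. T. Glasmachers, O. Krause. Convergence analysis of the Hessian estimation evolution strategy. arXiv:2009.02732, 2020.
11. N. Hansen. The CMA evolution strategy: a tutorial. arXiv:1604.00772, 2016.
12. N. Hansen, S. D. Müller, P. Koumoutsakos. Reducing the time complexity of the derandomized evolution strategy with covariance matrix adaptation (CMA-ES). *Evol. Comput.* 11(1), 2003.
13. N. Hansen, A. Ostermeier. Completely derandomized self-adaptation in evolution strategies. *Evol. Comput.* 9(2), 2001.
14. R. Kimura, Y. Akimoto. Beyond IGO-flow: toward convergence analysis of IGO in continuous spaces. arXiv:2606.17523, 2026.
15. S. P. Meyn, R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.
16. S. U. Stich, C. L. Müller, B. Gärtner. Variable metric random pursuit. *Math. Program.* 156, 2016.
17. O. Teytaud, S. Gelly. General lower bounds for evolutionary algorithms. In *Parallel Problem Solving from Nature IX*, 2006.
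18. C. Touré, A. Auger, N. Hansen. Global linear convergence of evolution strategies with recombination on scaling-invariant functions. *J. Global Optim.* 86(1), 2023.
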